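\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Col}{Col}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bd}{\mathrm{bd}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{The tree property and Silver's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a model of GCH in which $\aleph_{\omega_1+1}$ is the first uncountable regular cardinal with the tree property, and $\square_{\delta,2}$ holds at every singular $\delta<\aleph_{\omega_1}$. In the opposite direction, we prove in ZFC that if $\mu$ is a singular strong limit cardinal of uncountable cofinality and $\square_\delta$ holds for stationarily many $\delta<\mu$, then there is a $\mu^+$-Aronszajn tree.
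\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ be a regular cardinal. A \emph{$\lambda$-tree} is a tree of height $\lambda$ whose levels have size less than $\lambda$. It is \emph{Aronszajn} if it has no cofinal branch, and $\lambda$ has the \emph{tree property} if there are no $\lambda$-Aronszajn trees. There are two classical sources of such trees at a successor cardinal $\delta^+$. Specker obtained one from $\delta^{<\delta}=\delta$, and Jensen showed that a special one exists exactly when the weak square $\square^*_\delta$ holds.

Magidor and Shelah \cite{MS} proved that the tree property can hold at $\aleph_{\omega+1}$, and Sinapova \cite{Sinapova} and Neeman \cite{Neeman} obtained this from $\omega$ supercompact cardinals. Their methods have since been extended to uncountable cofinalities and to many singular cardinals at once, see \cite{GH,Adkisson1,Adkisson2,Adkisson3}.

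By Silver's theorem, GCH cannot fail for the first time at a singular cardinal $\mu$ of uncountable cofinality. This paper deals with the corresponding problem for trees. Can the tree property hold for the first time at $\mu^+$? More precisely, which squares below $\mu$ produce a $\mu^+$-Aronszajn tree?

Square is not compact at $\aleph_\omega$, by Cummings, Foreman and Magidor \cite{CFM2} (see also \cite{LM}). In uncountable cofinality the closest work is due to Levine \cite{Levine}, who was addressing a question of Golshani about special trees. He showed that if $\mu$ is strong limit, $\square^*_\delta$ holds for all $\delta$ in a stationary set $S\subseteq\mu$, and $\prod_{\delta\in S}\delta^+$ carries a good scale, then $\square^*_\mu$ holds. We solve the problem for arbitrary Aronszajn trees, with no assumption on scales. The answer changes when one passes from $\square_\delta$ to $\square_{\delta,2}$.

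In Section~\ref{sec:two} we show that the tree property at $\aleph_{\omega_1+1}$ is consistent with GCH and with $\square_{\delta,2}$ at all singular $\delta<\aleph_{\omega_1}$, and similarly for any uncountable cofinality. Without the good scale, therefore, Levine's hypotheses do not yield an Aronszajn tree of any kind. The idea comes from Hayut and Magidor \cite{HM}. They force an incomplete square sequence, use mutually generic threads to find branches in narrow systems, and choose a small collapse by reflection. The missing clubs appear once $\omega_1$ is collapsed, and this destroys the tree property. We also force an incomplete object, but we arrange that its missing clubs are supplied on the target side of an elementary embedding. There they give a master condition, which we use to prove the tree property.

In Section~\ref{sec:one} we compare one club with two. In \ref{subsec:zfc} we prove a Silver theorem in ZFC: for strong limit $\mu$, the principle $\square_\delta$ on a stationary subset of $\mu$ gives a $\mu^+$-Aronszajn tree. In \ref{subsec:omega} we show that the narrow system property at $\aleph_{\omega+1}$ is consistent with $\square_{\aleph_\omega,2}$. Lambie-Hanson \cite{LH} proved this for $\square_{\aleph_\omega,<\aleph_\omega}$. It follows that $\square_{\aleph_\omega,2}$ is not enough for Jensen's two-cardinal theorem.

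\section{Preliminaries}
Forcing notions are preorders with a greatest element. We call a forcing $\eta$-closed if decreasing sequences of length less than $\eta$ have lower bounds. For a set of ordinals $C$, $\acc C$ is the set of its accumulation points below $\sup C$.

\begin{definition}
A \emph{$\square_{\delta,n}$-sequence} assigns to each limit ordinal $\alpha<\delta^+$ a set $\mathcal C_\alpha$ such that:
\begin{enumerate}
\item $1\leq|\mathcal C_\alpha|\leq n$.
\item Each $C\in\mathcal C_\alpha$ is a club in $\alpha$ of order type at most $\delta$.
\item If $C\in\mathcal C_\alpha$ and $\beta\in\acc C$ then $C\cap\beta\in\mathcal C_\beta$.
\end{enumerate}
We write $\square_\delta$ for $\square_{\delta,1}$ and $\square^*_\delta$ for $\square_{\delta,\delta}$.
\end{definition}
Let $\bS_\delta$ be the usual forcing for $\square_{\delta,2}$. A condition is a sequence satisfying (1)--(3) with $n=2$ at the limit ordinals $\alpha\leq\gamma$. Here $\gamma<\delta^+$ is zero or a limit, and is called the \emph{height} of the condition. The order is end extension. This forcing is $(\delta+1)$-strategically closed, and each condition has extensions of every greater limit height below $\delta^+$, see \cite[Section 6]{CFM1}.

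Systems were introduced in \cite{MS}.
\begin{definition}
Let $\lambda$ be regular. A \emph{system} of height $\lambda$ is a triple $\langle I,\sigma,\mathcal R\rangle$, where $I\subseteq\lambda$ is unbounded and $\mathcal R$ is a set of transitive relations on $I\times\sigma$, such that:
\begin{enumerate}
\item If $R\in\mathcal R$ and $\langle\alpha,\xi\rangle\mathrel R\langle\beta,\zeta\rangle$ then $\alpha<\beta$.
\item For $R\in\mathcal R$, the $R$-predecessors of any node form an $R$-chain.
\item For all $\alpha<\beta$ in $I$ there are $\xi,\zeta<\sigma$ and $R\in\mathcal R$ with $\langle\alpha,\xi\rangle\mathrel R\langle\beta,\zeta\rangle$.
\end{enumerate}
Its \emph{levels} are the sets $\{\alpha\}\times\sigma$ for $\alpha\in I$, and its \emph{width} is $\max(|\sigma|,|\mathcal R|)$. A \emph{cofinal branch} is an $R$-chain, for some $R\in\mathcal R$, which meets unboundedly many levels. For singular $\mu$, the \emph{narrow system property} at $\mu^+$ says that all systems of height $\mu^+$ and width less than $\mu$ have cofinal branches.
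\end{definition}

We will use two known preservation results. The first appears in \cite{MS,HM}.
\begin{lemma}\label{lem:small}
Let $\tau<\lambda$ be infinite. If all systems of height $\lambda$ and width at most $\tau$ have cofinal branches, then this remains true after any forcing of size at most $\tau$.
\end{lemma}
\begin{proof}
Let $q$ force that $\langle\dot I,\sigma,\{\dot R_\zeta\mid\zeta<\tau\}\rangle$ is a system. Extend $q$ so that $I'=\{\alpha\mid q\Vdash\alpha\in\dot I\}$ is unbounded. The relations ``$q'\Vdash u\mathrel{\dot R_\zeta}v$'', for $q'\leq q$ and $\zeta<\tau$, form a system on $I'\times\sigma$. A cofinal branch for one of them is forced by the corresponding $q'$ to be a cofinal branch of the given system.
\end{proof}

\begin{lemma}[{\cite[Theorem 2.1]{MS}, \cite[Lemma 2.20]{Adkisson1}}]\label{lem:MS}
Let $\mu$ be a strong limit cardinal with $\cf\mu\leq\kappa<\mu$. Suppose that $|\bL|\leq\kappa$ and that $\bD$ is $\kappa^+$-closed. Then forcing with $\bD$ over $V^{\bL}$ adds no new cofinal branch to a $\mu^+$-tree.
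\end{lemma}

The next lemma is related to the branch lemmas of \cite{Sinapova,Neeman,LH}. The corresponding argument in \cite{HM} uses more mutually generic filters than the width of the system. We will have only two at our disposal.

\begin{lemma}\label{lem:twogenerics}
Let $\mathcal S=\langle I,\sigma,\mathcal R\rangle$ be a system of height $\lambda$ and width at most $\tau$, where $\tau$ is infinite and $\tau^+<\lambda$. Suppose that $\bQ\times\bQ$ adds no new $\tau^+$-sequences of ordinals. Suppose also that there are $R_\zeta\in\mathcal R$ and $\bQ$-names $\dot b_\zeta$, for $\zeta<\tau$, such that $\bQ$ forces:
\begin{enumerate}
\item $\dot b_\zeta$ is an $R_\zeta$-chain which is closed under $R_\zeta$-predecessors.
\item Every level of $\mathcal S$ meets some $\dot b_\zeta$.
\end{enumerate}
Then $\mathcal S$ has a cofinal branch.
\end{lemma}
\begin{proof}
Assume that it has none. We may take $\bQ$ to be separative. By distributivity, we can work below a condition which decides the set $Z$ of those $\zeta$ for which $\dot b_\zeta$ is cofinal, and forces that the other chains lie below some fixed level $\alpha_0$.

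Call two conditions $q,q'$ \emph{separated} if for every $\zeta\in Z$ there are $R_\zeta$-incomparable nodes $u_\zeta,v_\zeta$ such that $q\Vdash u_\zeta\in\dot b_\zeta$ and $q'\Vdash v_\zeta\in\dot b_\zeta$.

Every condition $r$ has a pair of separated extensions. To see this, let $K\times K'$ be generic with $\langle r,r\rangle\in K\times K'$. For $\zeta\in Z$ the two realizations of $\dot b_\zeta$ are different, since otherwise they would belong to $V$. A node which lies in just one of them is incomparable with all higher nodes of the other. So we can choose incomparable $u_\zeta\in\dot b_\zeta^K$ and $v_\zeta\in\dot b_\zeta^{K'}$. The sequence of these choices is in $V$, and hence suitable conditions below $r$ in $K$ and $K'$ are separated.

Now let $K$ be generic for $\bQ$. A subset of $K$ of size at most $\tau$ belongs to $V$, so by separativity it has a lower bound in $K$. Thus in $V[K]$ we can recursively choose separated pairs $q_\xi,q'_\xi$ for $\xi<\tau^+$, such that $q_\xi\in K$ and both conditions extend $q_{\bar\xi}$ for all $\bar\xi<\xi$. This sequence is in $V$, where we continue. If $\xi<\xi'$ then $q'_{\xi'}\leq q_\xi$, so the conditions $q'_\xi$ are pairwise separated.

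Pick $\alpha\in I$ above $\alpha_0$ and above the levels of all the nodes that witness this. Extend each $q'_\xi$ to force $w_\xi\in\dot b_{\zeta_\xi}$ for some node $w_\xi$ on level $\alpha$. There are $\xi\neq\xi'$ with $w_\xi=w_{\xi'}=w$ and $\zeta_\xi=\zeta_{\xi'}=\zeta$. Then $\zeta\in Z$, and the two nodes which separate $q'_\xi$ from $q'_{\xi'}$ at $\zeta$ are both $R_\zeta$-predecessors of $w$. So they are comparable, a contradiction.
\end{proof}

\section{Tree property above squares}\label{sec:two}
\begin{theorem}\label{thm:main}
Assume GCH. Let $\theta$ be regular and uncountable, and suppose that there are $\theta$ many supercompact cardinals above $\theta$. Then there is a generic extension, with no new sequences of ordinals of length less than $\theta$, in which:
\begin{enumerate}
\item GCH holds.
\item $\square_{\delta,2}$ holds for every singular cardinal $\delta$ with $\theta<\delta<\theta^{+\theta}$.
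\item The tree property holds at $\theta^{+\theta+1}$.
\end{enumerate}
\end{theorem}
When $\theta=\omega_1$, the theorems of Specker and Jensen give a special Aronszajn tree at every uncountable regular cardinal below $\aleph_{\omega_1}$. So in this model the tree property holds for the first time above $\omega$ at $\aleph_{\omega_1+1}$.

After a preparation, we will force with a small collapse and then with the product of the posets $\bS_\delta$. The collapse will be found by reflection, so we must handle all candidates for it together. For this we use an auxiliary forcing $\bN$, a variant of Laver's term forcing, which adds names for the squares over every small poset at once. The clubs on which all these names agree form partial squares, and they can be threaded.

We call a cardinal $\nu>\theta$ \emph{suitable} if it is inaccessible and $2^\delta=\delta^+$ for all cardinals $\delta\in[\nu,\nu^{+\theta}]$. Fix a suitable $\nu$. Put $\mu_\nu=\nu^{+\theta}$ and $\lambda_\nu=\mu_\nu^+$. Let $\Delta_\nu$ be the set of singular cardinals in $(\nu,\mu_\nu)$, and let $\mathcal L_\nu$ be the set of all forcing notions whose domain is a subset of $V_\nu$. Thus $|\Delta_\nu|=\theta$ and $|\mathcal L_\nu|=\nu^+$. In an extension by a member of $\mathcal L_\nu$, let $\bS=\bS(\nu)$ be the full support product $\prod_{\delta\in\Delta_\nu}\bS_\delta$, as computed there.

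\begin{definition}
Let $\delta\in\Delta_\nu$. A condition in $\bN_\delta$ is a sequence $p=\langle p^{\bL}\mid\bL\in\mathcal L_\nu\rangle$ such that for some ordinal $\hgt p$, each $p^{\bL}$ is an $\bL$-name in $H(\delta^+)$ which is forced to be a condition in $\dot\bS_\delta$ of height $\hgt p$. We set $q\leq p$ if $\Vdash_{\bL}q^{\bL}\leq p^{\bL}$ for all $\bL$.

Let $\bN=\bN(\nu)$ be the full support product $\prod_{\delta\in\Delta_\nu}\bN_\delta$. For $p\in\bN$, $p^{\bL}$ denotes the natural name for the sequence of the $p(\delta)^{\bL}$, which is a condition in $\dot\bS$.
\end{definition}
We write $\bN_{\leq\epsilon}$ and $\bN_{>\epsilon}$ for the products over $\delta\leq\epsilon$ and over $\delta>\epsilon$, and likewise for $\bS$. By the maximal principle, a condition in $\bN_\delta$ can be extended to any greater limit height below $\delta^+$.

\begin{lemma}\label{lem:projection}
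Let $\bL\in\mathcal L_\nu$ and $p\in\bN$. If $\langle\ell,\dot s\rangle\leq\langle1,p^{\bL}\rangle$ in $\bL*\dot\bS$, then there is $q\leq p$ with $\langle\ell,q^{\bL}\rangle\leq\langle\ell,\dot s\rangle$. Hence $\langle\ell,p\rang\!le\mapsto\langle\ell,p^{\bL}\rangle$ is a projection from $\bL\times\bN$ to $\bL*\dot\bS$.
\end{lemma}
\begin{proof}
By mixing $\dot s$ with $p^{\bL}$ we may assume that $\Vdash\dot s\leq p^{\bL}$. There are at most $\nu$ possible values for the height of $\dot s(\delta)$, so some limit ordinal $\gamma_\delta<\delta^+$ exceeds them all. Let $q(\delta)^{\bL}$ name an extension of $\dot s(\delta)$ of height $\gamma_\delta$. For $\bL'\neq\bL$, let $q(\delta)^{\bL'}$ name an extension of $p(\delta)^{\bL'}$ of the same height.
\end{proof}
If $g\times G$ is generic for $\bL\times\bN$, we write $p^g$ for the value of $p^{\bL}$ under $g$. The conditions $p^g$ for $p\in G$ generate a filter $G^g$, which is $\bS$-generic over $V[g]$.

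\begin{definition}
Let $p\in\bN_\delta$. A set $C\in V$ is a \emph{common club} of $p$ if for some limit $\alpha\leq\hgt p$ we have $\Vdash_{\bL}\check C\in p^{\bL}(\alpha)$ for all $\bL\in\mathcal L_\nu$.

Let $\eta$ be regular and uncountable. An \emph{$\eta$-thread} of $p\in\bN_{>\epsilon}$ is a sequence $t\in V$, with the same domain as $p$, such that each $t(\delta)$ is empty or is a common club of $p(\delta)$ of order type less than $\eta$. In an extension by $\bN_{>\epsilon}$, the forcing $\bT_\eta$ consists of the $\eta$-threads of members of the generic filter. It is ordered by end extension on each coordinate.

In an extension by $\bN=\bN_{>\nu}$, let $\bT^{\bd}$ consist of those $t\in\bT_\theta$ which have fewer than $\theta$ nonempty coordinates.
\end{definition}
If $C$ is a common club of $p$ and $\beta\in\acc C$, then so is $C\cap\beta$. The next lemma adapts the usual argument for threading generic squares \cite{CFM1,HM,LH}.

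\begin{lemma}\label{lem:threads}
Let $\epsilon\in[\nu,\mu_\nu)$ be a cardinal and let $\eta<\epsilon^{+\omega}$ be regular and uncountable.
\begin{enumerate}
\item $\bN_{>\epsilon}*\dot\bT_\eta$ and $\bN_{>\epsilon}*(\dot\bT_\eta\times\dot\bT_\eta)$ have dense subsets which are separative and $\eta$-directed closed.
\item $\bN*(\dot\bT^{\bd}\times\dot\bT_\theta)$ has a $\theta$-closed dense subset.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) for two threads, the other case being the same. Let $D$ be the set of triples $\langle p,\check t_0,\check t_1\rangle$ in which each $t_i$ is an $\eta$-thread of $p$ and $\sup t_i(\delta)=\hgt p(\delta)$ for all $\delta$.

Any condition has an extension $\langle p,\check t_0,\check t_1\rangle$ in which $t_0$ and $t_1$ are $\eta$-threads of $p$. Given $\delta$, let $\gamma=\hgt p(\delta)$ and put
\[t_i'(\delta)=t_i(\delta)\cup\{\sup t_i(\delta)\}\cup(\gamma,\gamma+\omega).\]
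Extend each name in $p(\delta)$ by placing $\{t'_0(\delta),t'_1(\delta)\}$ at $\gamma+\omega$. Doing this for all $\delta$, we reach an element of $D$. So $D$ is dense.

On a single coordinate, compatible elements of $D$ are comparable. Also, an element of height $\gamma$ has incompatible extensions of height $\gamma+\omega$, since we may replace $(\gamma,\gamma+\omega)$ by any cofinal subset. It follows that $D$ is separative.

Consider a directed subset of $D$ of size less than $\eta$. On each coordinate $\delta$ it is a chain. If the chain has an element of maximal height, we use that element. Otherwise let $\gamma<\delta^+$ be the supremum of the heights. The unions $C_0,C_1$ of the two chains of threads are clubs in $\gamma$ of order type less than $\eta$. Their initial segments at accumulation points are common clubs of members of the chain. For each $\bL$, take a name for the union of the $\bL$-components followed by $\{C_0,C_1\}$ at $\gamma$. Together with $C_0$ and $C_1$, this is a lower bound.

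For (2), require $\sup t_0(\delta)=\hgt p(\delta)$ only when $t_0(\delta)\neq\emptyset$, and leave the empty coordinates of $t_0$ empty in the density argument. When taking a lower bound, place $\{C_1\}$ at $\gamma$ if $C_0$ is empty. The support of the first thread stays of size less than $\theta$, since $\theta$ is regular.
\end{proof}

\begin{lemma}\label{lem:cardinals}
The forcing $\bN$ preserves cofinalities and the continuum function, and adds no new $\nu^+$-sequences of ordinals. The same is true of $\bS$ over $V^{\bL}$, for any $\bL\in\mathcal L_\nu$.
\end{lemma}
\begin{proof}
Let $\bP$ be either forcing, and let $\epsilon\in[\nu,\mu_\nu)$ be a cardinal. The factor at $\delta$ is a subset of $H(\delta^+)$, so $|\bP_{\leq\epsilon}|\leq\epsilon^+$ and $|\bP|\leq\lambda_\nu$. The forcing $\bP_{>\epsilon}$ adds no $\epsilon^+$-sequences, by Lemma~\ref{lem:threads} or by strategic closure. Hence an ordinal of cofinality above $\epsilon^+$ keeps this property, and $2^{\epsilon^+}$ is unchanged. As $\mu_\nu$ is singular, it follows that all cofinalities are preserved. The singular cardinals in $(\nu,\mu_\nu]$ remain strong limit and get no new $\theta$-sequences, so their powers are unchanged as well. From $\lambda_\nu$ on we use the size of $\bP$.
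\end{proof}

The collapse associated with $\nu$ is
\[\bA_\nu=\bN(\nu)*\bigl(\dot\bT^{\bd}\times\Col(\theta,\mu_\nu)\bigr).\]
By Lemma~\ref{lem:threads}(2), it adds no sequences of ordinals of length less than $\theta$. Supports in $\bT^{\bd}$ are bounded in $\mu_\nu$, so the second step has size $\mu_\nu$. Therefore $\bA_\nu$ forces $\lambda_\nu=\theta^+$. This is the reason for using bounded supports.

For $\delta\in\Delta_\nu$, let $t_\delta$ be the union of the $\delta$-th coordinates of the generic filter for $\bT^{\bd}$. By density, $t_\delta$ is a club in $(\delta^+)^V$. For each $\beta\in\acc t_\delta$, the set $t_\delta\cap\beta$ has order type less than $\theta$ and is a common club of $p(\delta)$ for some $p$ in the generic filter for $\bN$.

We turn to the ground model. The following lemma is standard and goes back to Magidor \cite{Magidor}. In it, and in Lemma~\ref{lem:branches}, we also allow $\theta=\omega$.

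\begin{lemma}\label{lem:ground}
Under the hypotheses of Theorem~\ref{thm:main} there is a generic extension $V$, with no new $\theta$-sequences of ordinals, which has a supercompact cardinal $\kappa>\theta$ with the following properties. Here $\mu=\kappa^{+\theta}$ and $\lambda=\mu^+$.
\begin{enumerate}
\item $2^\delta=\delta^+$ for all cardinals $\delta\geq\kappa$.
\item Let $\eta\in[\kappa,\mu)$ be regular, and let $\bQ$ be separative and $\eta^+$-directed closed. Then in $V^{\bQ}$ there is an $\eta$-closed forcing which adds an elementary embedding $k$, with domain $V^{\bQ}$ and critical point $\eta^+$, such that $\sup k[\lambda]<k(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ be the first supercompact cardinal above $\theta$, and make it Laver indestructible by a $\theta^+$-closed forcing of size $\kappa$. Let $\eta_0=\kappa$, let $\eta_{i+1}$ be the first supercompact cardinal above $\eta_i$, and let $\eta_i=(\sup_{i'<i}\eta_{i'})^+$ for limit $i<\theta$. We obtain $V$ by the full support iteration of $\Col(\eta_i,{<}\eta_{i+1})$ for $i<\theta$. The iteration is $\kappa$-directed closed, so $\kappa$ stays supercompact. By the usual factoring, the $\eta_i$ become the regular cardinals in $[\kappa,\mu)$, the successor of their supremum is preserved, and (1) holds.

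For (2), let $\eta=\eta_i$ and $\chi=\eta_{i+1}$. Write $V^{\bQ}=V_1[C][U]$. Here $V_1$ is the extension by the first $i$ stages, $C$ is generic for $\Col(\eta,{<}\chi)$, and $U$ is generic for the rest of the iteration followed by $\bQ$. This last forcing $\bU$ is $\chi$-directed closed, and $\chi$ is supercompact in $V_1$. Take an embedding $k\colon V_1\to M_1$ with critical point $\chi$ and degree of supercompactness above $\lambda$ and $|\Col(\eta,{<}\chi)*\dot\bU|$.

By \cite[Lemma 3]{Magidor}, $\Col(\eta,{<}k(\chi))$ absorbs $\Col(\eta,{<}\chi)*\dot\bU$ with an $\eta$-closed quotient. Forcing with the quotient, we lift to $k\colon V_1[C]\to M_1[\hat C]$. The set $k[U]$ belongs to $M_1[\hat C]$, where it is directed and of size less than $k(\chi)$. Force with $k(\bU)$ below a lower bound for it, and lift again. Both steps are $\eta$-closed, as the target models are closed under sequences of length less than $\eta$.
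\end{proof}

From now on $V$, $\kappa$, $\mu$ and $\lambda$ are as in Lemma~\ref{lem:ground}.

\begin{lemma}\label{lem:branches}
Let $\tau\in[\kappa,\mu)$ be a cardinal, and let $\bP$ preserve cofinalities. Suppose that $\bP*\dot\bT$ and $\bP*(\dot\bT\times\dot\bT)$ have separative $\tau^{+3}$-directed closed dense subsets. Then in $W=V^{\bP}$ every system of height $\lambda$ and width at most $\tau$ has a cofinal branch.
\end{lemma}
\begin{proof}
Let $\langle I,\sigma,\mathcal R\rangle\in W$ be such a system, and let $\eta=\tau^{++}$. In $W^{\bT}$ there is an $\eta$-closed forcing $\bR$ which adds an embedding $k$ as in Lemma~\ref{lem:ground}. Choose $\gamma\in k(I)$ above $k[\lambda]$. For $R\in\mathcal R$ and $\zeta<\sigma$ put
\[b_{R,\zeta}=\{u\in I\times\sigma\mid k(u)\mathrel{k(R)}\langle\gamma,\zeta\rangle\}.\]
This is an $R$-chain closed under $R$-predecessors. Since $k(\sigma)=\sigma$ and $k(\mathcal R)=k[\mathcal R]$, every level meets one of these chains.

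By Lemma~\ref{lem:twogenerics}, it remains to check that $(\bT*\dot\bR)\times(\bT*\dot\bR)$ adds no $\tau^+$-sequences over $W$. This product is equivalent to $(\bT\times\bT)*(\dot\bR_0\times\dot\bR_1)$, where $\bR_i$ is the value of $\dot\bR$ under the $i$-th generic filter. The model $W^{\bT\times\bT}$ has the same $\eta$-sequences of ordinals as $V$. So both $\bR_i$ are still $\eta$-closed there, and so is their product.
\end{proof}

Note that $\kappa$ is suitable. For the rest of the section, $\bN$, $\bS$, $\Delta$ and $\mathcal L$ are the objects defined from $\kappa$.

\begin{lemma}\label{lem:nsp}
$\bN$ forces the narrow system property at $\lambda$.
\end{lemma}
\begin{proof}
Let $\epsilon\in[\kappa,\mu)$ be a cardinal. By Lemmas \ref{lem:threads} and \ref{lem:branches}, in the extension by $\bN_{>\epsilon}$ all systems of height $\lambda$ and width at most $\epsilon^+$ have cofinal branches. By Lemma~\ref{lem:small}, this is preserved by $\bN_{\leq\epsilon}$.
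\end{proof}

This will give us branches in extensions by $\bL\times\bN$. We need to bring them down to extensions by $\bL*\dot\bS$.

\begin{lemma}\label{lem:descent}
Let $\bL\in\mathcal L$, let $g\times G$ be generic for $\bL\times\bN$, and let $T$ be a $\lambda$-tree in $V[g][G^g]$. Then every cofinal branch $b\in V[g][G]$ of $T$ belongs to $V[g][G^g]$.
\end{lemma}
\begin{proof}
We may assume that $T\subseteq\lambda\times\mu$ and that $b$ is downward closed. By Lemma~\ref{lem:threads}, $\bN$ is a projection of a $\kappa^+$-closed forcing $\bD\in V$. For $\ell\in\bL$ we define two coarser preorders on $\bN$:
\begin{enumerate}
\item $q\leq_\ell p$ if $\ell\Vdash q^{\bL}\leq p^{\bL}$.
\item $q\leq'_\ell p$ if every condition incompatible with $\ell$ forces $q^{\bL}\leq p^{\bL}$, and $\Vdash_{\bL'}q^{\bL'}\leq p^{\bL'}$ for all $\bL'\neq\bL$.
\end{enumerate}
Then $q\leq p$ if and only if both relations hold. Moreover, the diagonal is dense in $(\bN,\leq_\ell)\times(\bN,\leq'_\ell)$. Indeed, given $p$ and $q$, first extend them to have equal heights on each coordinate. Then replace $q^{\bL}$ by a name which equals $p^{\bL}$ if $\ell$ is in the generic filter, and equals $q^{\bL}$ otherwise. So $\bN$ is equivalent to this product, and $G$ corresponds to a pair of mutually generic filters $G_\ell,G'_\ell$.

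Let $\ell\in g$. Then $T\in V[G_\ell][g]$. In $V[G_\ell]$, the cardinal $\mu$ is strong limit, $\lambda=\mu^+$, and $\bD$ is still $\kappa^+$-closed, by Lemma~\ref{lem:cardinals}. Since $(\bN,\leq'_\ell)$ is a projection of $\bD$, Lemma~\ref{lem:MS} shows that $b\in V[G_\ell][g]$.

Regard $V[g]$ as the ground model, and let $\dot b$ be an $\bN$-name for $b$. For each $\ell\in g$ choose an $(\bN,\leq_\ell)$-name $\dot b_\ell$ for $b$. By Easton's lemma, $\bD$ adds no $\kappa$-sequences over $V[g]$, so the sequence of these names lies in $V[g]$. Fix $p\in G$ which forces that $\dot b$ is the value of $\dot b_\ell$ under $\dot G_\ell$ for all $\ell\in g$. We claim that
\[b=\{u\mid\exists q\leq p\ (q^g\in G^g\text{ and }q\Vdash_{\bN}u\in\dot b)\}.\]
This suffices, since the right side is in $V[g][G^g]$.

The inclusion from left to right is clear. Conversely, let $q$ witness that $u$ is in the right side. There is $r\in G$ with $r^g\leq q^g$, and some $\ell\in g$ forces this. Thus $r\leq_\ell q$, and so $q\in G_\ell$. As $q\leq p$, it forces in $\bN$ that $u$ is in the value of $\dot b_\ell$. The identity is a projection from $\bN$ to $(\bN,\leq_\ell)$, so $q$ forces $u\in\dot b_\ell$ in $(\bN,\leq_\ell)$. Hence $u\in b$.
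\end{proof}

For suitable $\nu<\kappa$, let
\[\bL_\nu=\bA_\nu*\dot{\Col}(\lambda_\nu,{<}\kappa).\]
Using only names from $V_\kappa$, we have $\bL_\nu\in\mathcal L$.

Fix a $\lambda$-supercompact embedding $j\colon V\to M$ with critical point $\kappa$. The model $M$ contains all subsets of $H(\lambda)$. So $\kappa$ is suitable in $M$, and $M$ computes $\bN$ and $\bA_\kappa$ correctly. The $\kappa$-th member of $j(\langle\bL_\nu\rangle_\nu)$ is
\[\bL^*=\bigl(\bA_\kappa*\dot{\Col}(\lambda,{<}j(\kappa))\bigr)^M\in j(\mathcal L).\]
Let $g^*=G*a*h$ be $\bL^*$-generic over $V$. Here $G$ is generic for $\bN$, $a$ for $\bT^{\bd}\times\Col(\theta,\mu)$, and $h$ for the L\'evy collapse. Let $\bS^*$ be $\bS(j(\kappa))$ as computed in $M[g^*]$.

\begin{lemma}\label{lem:master}
There is $m\in\bS^*$ such that $m\leq j(p)^{g^*}$ for all $p\in G$.
\end{lemma}
\begin{proof}
Since $|\Delta|<\kappa$, the coordinates of $\bS^*$ are the cardinals $j(\delta)$ for $\delta\in\Delta$. The restrictions of $j$ to $\bN$ and to $\lambda$ are in $M$, so the following construction takes place in $M[g^*]$.

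Fix $\delta\in\Delta$. The conditions $j(p)^{g^*}(j(\delta))$ for $p\in G$ form a chain. Their heights are cofinal in $\gamma=\sup j[(\delta^+)^V]$, which is less than $j(\delta^+)$. Their union lacks only a club at $\gamma$. Let $m(j(\delta))$ be this union followed by $\{j[t_\delta]\}$ at $\gamma$, where $t_\delta$ is the thread added by $a$.

We check that this is a condition. The set $j[t_\delta]$ is cofinal in $\gamma$ and has order type at most $\theta$. Each of its accumulation points has the form $\sup j[x]$, where $x=t_\delta\cap\beta$ for some $\beta\in\acc t_\delta$. We have $x\in V$ and $|x|<\theta$, so $j[x]=j(x)$ and $\sup j[x]=j(\beta)\in j[t_\delta]$. Finally, $x$ is a common club of $p(\delta)$ for some $p\in G$. By elementarity $j(x)$ is a common club of $j(p(\delta))$. In particular, it appears at $j(\beta)$ in the component of this condition indexed by $\bL^*$.
\end{proof}

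We can now choose the collapse. The outline of the argument is that of \cite{Neeman,HM}.

\begin{theorem}\label{thm:choice}
For some suitable $\nu<\kappa$, some condition in $\bL_\nu*\dot\bS$ forces the tree property at $\lambda$.
\end{theorem}
\begin{proof}
Suppose not. For each suitable $\nu<\kappa$ choose an $\bL_\nu*\dot\bS$-name $\dot T_\nu$ which is forced to be a $\lambda$-Aronszajn tree. We may assume that its $\alpha$-th level is a subset of $\{\alpha\}\times\mu$.

Work in $V[G]$. For suitable $\nu<\kappa$ and $\ell\in\bL_\nu$ define
\[u\mathrel{R_{\nu,\ell}}v\iff\exists p\in G\ \ \langle\ell,p^{\bL_\nu}\rangle\Vdash u<_{\dot T_\nu}v,\]
where the forcing relation is that of $V$. There are at most $\kappa$ such relations. Since $G$ is a filter, they are transitive and satisfy the first two clauses in the definition of a system. For $i<\theta$, say that $\alpha<\beta<\lambda$ are \emph{$i$-linked} if $\langle\alpha,\xi\rangle\mathrel{R_{\nu,\ell}}\langle\beta,\zeta\rangle$ for some $\nu,\ell$ and some $\xi,\zeta<\kappa^{+i}$. This notion is computed from $G$ and a subset of $H(\lambda)$ which lies in $V$, so it is available in $M[G]$. Our aim is to find an unbounded set of pairwise $i$-linked ordinals.

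Let $H\subseteq\bS^*$ be generic over $V[g^*]$ with $m\in H$. Let $T^*$ be the value under $g^**H$ of the $\kappa$-th name in $j(\langle\dot T_\nu\rangle_\nu)$. Choose a node of $T^*$ on level $\sup j[\lambda]$, and let $\langle j(\alpha),\xi_\alpha\rangle$ be its predecessor on level $j(\alpha)$. Since $j(\mu)=\sup_{i<\theta}j(\kappa^{+i})$, there is a least $e(\alpha)<\theta$ with $\xi_\alpha<j(\kappa^{+e(\alpha)})$. The function $e\colon\lambda\to\theta$ belongs to $M[g^*]$, as $\bS^*$ adds no $\lambda$-sequences. We claim that
\begin{equation}\label{eq:link}
\text{if $\alpha<\beta$ and $e(\alpha)=e(\beta)=i$, then $\alpha$ and $\beta$ are $i$-linked.}\tag{$*$}
\end{equation}

To prove this, let $D\in V$ be the set of $p\in\bN$ such that
\[\langle\ell,p^{\bL_\nu}\rangle\Vdash\langle\alpha,\xi\rangle<_{\dot T_\nu}\langle\beta,\zeta\rangle\]
for some $\nu,\ell$ and some $\xi,\zeta<\kappa^{+i}$. If $\alpha$ and $\beta$ are not $i$-linked then $G\cap D=\emptyset$, so some $p\in G$ has no extension in $D$. By Lemma~\ref{lem:projection}, for every $\nu$ the condition $\langle1,p^{\bL_\nu}\rangle$ forces that no node in $\{\alpha\}\times\kappa^{+i}$ lies below a node in $\{\beta\}\times\kappa^{+i}$. Apply $j$ to this statement and take $\nu=\kappa$. The resulting condition $\langle1,j(p)^{\bL^*}\rangle$ is in $g^**H$, by the choice of $m$. But $\langle j(\alpha),\xi_\alpha\rangle$ lies below $\langle j(\beta),\xi_\beta\rangle$ in $T^*$. This contradiction proves \eqref{eq:link}.

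The forcing which adds $h$ is $\lambda$-closed in $M[G*a]$. Start there with a condition which forces \eqref{eq:link} for a name $\dot e$, and decide the values of $\dot e$ along a decreasing sequence of length $\lambda$. The decided values form a function $e'\in M[G*a]$ which also satisfies \eqref{eq:link}. The forcing which adds $a$ has size $\mu$, and $\lambda$ is regular in $M[G*a]$. So there are $i<\theta$ and a single condition in $a$ which forces $\dot e'(\alpha)=i$ for an unbounded set $I\in M[G]$ of ordinals $\alpha$. Any two members of $I$ are $i$-linked.

Thus the relations $R_{\nu,\ell}$ form a system on $I\times\kappa^{+i}$ in $V[G]$, of width less than $\mu$. By Lemma~\ref{lem:nsp}, there is a cofinal branch for some $R_{\nu,\ell}$. Let $g\subseteq\bL_\nu$ be generic over $V[G]$ with $\ell\in g$. The value of $\dot T_\nu$ under $g*G^g$ is an Aronszajn tree in $V[g][G^g]$, and it has a cofinal branch in $V[g][G]$. This contradicts Lemma~\ref{lem:descent}.
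\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Force over $V$ below the condition given by Theorem~\ref{thm:choice}. The forcing $\bL_\nu$ adds no sequences of ordinals of length less than $\theta$, and has size $\kappa$. It forces $2^\theta=\theta^+=\lambda_\nu$ and $2^{\theta^+}=\theta^{++}=\kappa$. So it forces GCH and $\mu=\theta^{+\theta}$, and $\Delta$ becomes the set of all singular cardinals between $\theta$ and $\mu$. By Lemma~\ref{lem:cardinals}, all this is preserved by $\bS$, which adds a $\square_{\delta,2}$-sequence for each $\delta\in\Delta$.
\end{proof}

\section{One club and two clubs}\label{sec:one}
In this section we first show that $\square_{\delta,2}$ cannot be replaced by $\square_\delta$ in Theorem~\ref{thm:main}, even on a stationary set. We then exhibit the same threshold for narrow systems at $\aleph_{\omega+1}$.

\subsection{A Silver theorem for Aronszajn trees}\label{subsec:zfc}
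\begin{theorem}\label{thm:zfc}
Let $\mu$ be a singular strong limit cardinal of uncountable cofinality. If $\square_\delta$ holds for stationarily many $\delta<\mu$, then there is a $\mu^+$-Aronszajn tree.
\end{theorem}
Let $\theta=\cf\mu$ and $\lambda=\mu^+$. The proof passes through a partial square of the kind considered in \cite{HM}.
\begin{definition}
Let $\sigma<\mu$ be regular and uncountable. A \emph{square above $\sigma$} is a sequence $\langle D_\gamma\mid\gamma\in\Gamma\rangle$ such that:
\begin{enumerate}
\item $\Gamma$ is a set of limit ordinals below $\lambda$, containing all those of cofinality at least $\sigma$.
\item $D_\gamma$ is a club in $\gamma$ of order type at most $\mu$.
\item If $\beta\in\acc D_\gamma$ then $\beta\in\Gamma$ and $D_\beta=D_\gamma\cap\beta$.
\end{enumerate}
\end{definition}

The first step is Levine's construction of a partial square \cite{Levine}. He assumes a good scale, which is not needed at cofinalities above $2^\theta$. (He also mentions a related note of Rinot, which we have not seen.)

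\begin{lemma}\label{lem:partial}
Under the hypotheses of Theorem~\ref{thm:zfc}, there is a square above $\sigma=(2^\theta)^+$.
\end{lemma}
\begin{proof}
By a theorem of Shelah \cite[Theorem 2.23]{AM}, there is a club $C\subseteq\mu$ such that $\prod_{\delta\in C}\delta^+$ has true cofinality $\lambda$ modulo the bounded sets. We may assume that $C$ has order type $\theta$ and consists of singular cardinals. Let $S\subseteq\acc C$ be stationary, with a $\square_\delta$-sequence $\langle C^\delta_\xi\rangle_\xi$ for each $\delta\in S$. As $\delta$ is singular, we may assume that $\otp C^\delta_\xi<\delta$. Put $C^\delta_\xi=\emptyset$ when $\xi$ is not a limit. Functions on $S$ will be compared modulo the nonstationary ideal.

Choose an increasing cofinal sequence $\langle f_\gamma\mid\gamma<\lambda\rangle$ in $\prod_{\delta\in S}\delta^+$ such that for limit $\gamma$, $f_\gamma$ is a least upper bound of its predecessors whenever there is one. If $\cf\gamma=\omega$ then $f_\gamma$ is almost everywhere the pointwise supremum along any cofinal $\omega$-sequence, as the ideal is countably complete. If $\cf\gamma>2^\theta$ then an exact upper bound exists \cite[Lemma 24.10]{Jech}. In this case, every function below $f_\gamma$ is below $f_\alpha$ for some $\alpha<\gamma$. Define
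\[K_\gamma=\{\alpha<\gamma\mid f_\alpha(\delta)\in\acc C^\delta_{f_\gamma(\delta)}\text{ for almost all }\delta\in S\}.\]
By coherence of the squares, $K_\alpha=K_\gamma\cap\alpha$ whenever $\alpha\in K_\gamma$. By continuity, $K_\gamma$ contains its accumulation points of countable cofinality below $\gamma$.

Suppose that $\cf\gamma\geq\sigma$. By exactness, $f_\gamma(\delta)$ is almost always a limit ordinal. Given $\alpha_0<\gamma$, we can therefore choose $\alpha_{n+1}<\gamma$ and functions $g_n$ such that almost everywhere $g_n(\delta)\in C^\delta_{f_\gamma(\delta)}$ and $f_{\alpha_n}(\delta)<g_n(\delta)<f_{\alpha_{n+1}}(\delta)$. Then $\sup_n\alpha_n\in K_\gamma$. So $K_\gamma$ is unbounded in $\gamma$.

Next, $|K_\gamma|<\mu$ for every $\gamma$. Indeed, by Fodor's lemma there are $\rho<\mu$ and a stationary $S'\subseteq S$ on which $\otp C^\delta_{f_\gamma(\delta)}<\rho$. The map
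\[\alpha\mapsto\langle\otp(C^\delta_{f_\gamma(\delta)}\cap f_\alpha(\delta))\mid\delta\in S'\rangle\]
is injective on $K_\gamma$, so $|K_\gamma|\leq|\rho|^\theta<\mu$.

Let $\Gamma$ be the set of limit $\beta<\lambda$ such that $K_\gamma\cap\beta$ is unbounded in $\beta$ for some $\gamma\geq\beta$. This unbounded set does not depend on $\gamma$. If $\cf\beta=\omega$, it is $K_\beta$. If $\cf\beta>\omega$, any two such sets are closed under countable limits, so they have unboundedly many common points and are equal by coherence. Let $D_\beta$ be its closure in $\beta$. The required properties follow from those of the sets $K_\gamma$.
\end{proof}

When $2^\mu=\mu^+$, Ben-David and Shelah \cite{BS} obtain a tree from such a partial square. The next lemma uses no cardinal arithmetic. Its proof adapts the construction of indexed squares by Lambie-Hanson and L\"ucke \cite{LHL}.

\begin{lemma}\label{lem:tree}
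If there is a square above some regular uncountable $\sigma<\mu$, then there is a $\lambda$-Aronszajn tree.
\end{lemma}
\begin{proof}
Choose $\xi$ such that $E=\{\gamma<\lambda\mid\cf\gamma=\sigma,\ \otp D_\gamma=\xi\}$ is stationary. Remove the first $\xi+1$ points from each $D_\gamma$ of order type greater than $\xi$. The result is again a square above $\sigma$, and now $\acc D_\gamma\cap E=\emptyset$ for all $\gamma\in\Gamma$. Partition $E$ into stationary sets $E_r$, for $r<\sigma$.

For limit $\gamma<\lambda$ we define $r(\gamma)<\sigma$ and clubs $C^r_\gamma\subseteq\gamma$ for $r(\gamma)\leq r<\sigma$. Write $\beta\sqsubset_r\gamma$ if $r\geq r(\gamma)$ and $\beta\in\acc C^r_\gamma$. We require:
\begin{enumerate}
\item If $\beta\sqsubset_r\gamma$ then $r\geq r(\beta)$ and $C^r_\beta=C^r_\gamma\cap\beta$.
\item If $\beta<\gamma$ is a limit then $\beta\sqsubset_r\gamma$ for all large $r<\sigma$.
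\item If $\gamma\in\Gamma$ and $\beta\in\acc D_\gamma$ then $\beta\sqsubset_r\gamma$ for all $r\geq r(\gamma)$.
\item $r(\gamma)=r+1$ for $\gamma\in E_r$, and $r(\gamma)=0$ for $\gamma\in\Gamma\setminus E$.
\end{enumerate}
By (1), each $\sqsubset_r$ is transitive. Put $r(0)=0$ and $C^r_0=\emptyset$, and proceed by recursion.

Suppose first that $\gamma\in\Gamma$ and $\acc D_\gamma$ is unbounded in $\gamma$. The members of $\acc D_\gamma$ lie in $\Gamma\setminus E$. So by (3) and (4) they form a $\sqsubset_r$-chain for every $r$. Define $r(\gamma)$ by (4), and let $C^r_\gamma=\bigcup\{C^r_\beta\mid\beta\in\acc D_\gamma\}$.

In all other cases $\cf\gamma<\sigma$. We begin by finding $r^*<\sigma$ and clubs $C^r_\gamma$ for $r\geq r^*$ which satisfy (1) and (2). If $\gamma=\beta+\omega$ with $\beta$ zero or a limit, take $r^*=r(\beta)$ and $C^r_\gamma=C^r_\beta\cup[\beta,\gamma)$. Otherwise let $x$ be a cofinal set of limit ordinals in $\gamma$ with $|x|<\sigma$. By (2) there is $r^*$ such that $x$ is a $\sqsubset_r$-chain for all $r\geq r^*$, and we let $C^r_\gamma=\bigcup_{\beta\in x}C^r_\beta$.

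If $\gamma\notin\Gamma$, we finish by setting $r(\gamma)=r^*$. If $\gamma\in\Gamma$, then $\acc D_\gamma$ is bounded, so $\cf\gamma=\omega$ and we must set $r(\gamma)=0$. Let $\beta$ be the maximum of $\acc D_\gamma$, or $0$ if this set is empty. In both cases $r(\beta)=0$. If $\beta>0$, increase $r^*$ so that $\beta\in\acc C^r_\gamma$ for all $r\geq r^*$. For $r<r^*$, let $C^r_\gamma$ be the union of $C^r_\beta$ and a cofinal subset of $\gamma$ with order type $\omega$ and minimum $\beta$. This satisfies (1)--(4) and completes the recursion.

Let $C_\gamma=C^{r(\gamma)}_\gamma$ for limit $\gamma$, and $C_{\gamma+1}=\{\gamma\}$. We use two facts of Todor\v cevi\'c \cite[Section 1]{Todorcevic} about the tree $T(\rho_0)$ of walks along such a sequence. First, it is a $\lambda$-tree provided that $|\{C_\gamma\cap\alpha\mid\gamma<\lambda\}|<\lambda$ for all $\alpha<\lambda$. Second, if it has a cofinal branch, then there are a club $D\subseteq\lambda$ and $\zeta<\lambda$ such that for each $\alpha<\lambda$ there is $\gamma_\alpha\geq\alpha$ with $D\cap\alpha=C_{\gamma_\alpha}\cap[\zeta,\alpha)$.

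By (1), each $C_\gamma\cap\alpha$ is the union of a finite set and some $C^r_\beta$ with $\beta\leq\alpha$. So $T(\rho_0)$ is a $\lambda$-tree. Suppose that it has a cofinal branch, and take $D$ as above. Fix $r$ such that $r(\gamma_\alpha)=r$ for unboundedly many $\alpha$. Pick $\beta\in E_r\cap\acc D$, and such an $\alpha$ above $\beta$. Then $\beta\sqsubset_r\gamma_\alpha$, so $r\geq r(\beta)=r+1$, a contradiction.
\end{proof}
Theorem~\ref{thm:zfc} follows from Lemmas \ref{lem:partial} and \ref{lem:tree}.

\subsection{Two clubs at \texorpdfstring{$\aleph_\omega$}{aleph omega}}\label{subsec:omega}
The transfer principle $(\aleph_1,\aleph_0)\to(\mu^+,\mu)$ concerns structures in a countable language with a distinguished unary predicate. It says that each such structure of size $\aleph_1$ with countably infinite predicate is elementarily equivalent to one of size $\mu^+$ with predicate of size $\mu$. Jensen \cite{Jensen} derived it for singular $\mu$ from GCH and $\square_\mu$.

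\begin{theorem}\label{thm:omega}
Relative to the existence of infinitely many supercompact cardinals, it is consistent that GCH and $\square_{\aleph_\omega,2}$ hold together with the narrow system property at $\aleph_{\omega+1}$. In such a model $(\aleph_1,\aleph_0)\to(\aleph_{\omega+1},\aleph_\omega)$ fails.
\end{theorem}
\begin{proof}
We may start from GCH. Take $V$ from Lemma~\ref{lem:ground} with $\theta=\omega$, and force with $\bS_\mu$. This preserves cofinalities and the continuum function. For regular uncountable $\eta<\mu$, let $\bT_\eta$ consist of the empty set and the clubs in the generic sequence of order type less than $\eta$, ordered by end extension. The proof of Lemma~\ref{lem:threads}(1), with one coordinate and with conditions in place of names, applies to $\bS_\mu$ and $\bT_\eta$. So Lemma~\ref{lem:branches} gives the narrow system property at $\mu^+$. Now force with $\Col(\omega,{<}\kappa)$. Then $\mu=\aleph_\omega$, GCH holds and the square sequence survives. The narrow system property is preserved by Lemma~\ref{lem:small}.

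That such compactness refutes the transfer principle is essentially known, going back to Litman and Shelah. We include an argument. Todor\v cevi\'c's function $\rho\colon[\omega_1]^2\to\omega$ \cite{Todorcevic} satisfies
\[\rho(\alpha,\gamma)\leq\max(\rho(\alpha,\beta),\rho(\beta,\gamma)),\qquad\rho(\alpha,\beta)\leq\max(\rho(\alpha,\gamma),\rho(\beta,\gamma))\]
for $\alpha<\beta<\gamma$, and $N(\beta,n)=|\{\alpha<\beta\mid\rho(\alpha,\beta)\leq n\}|$ is always finite. Expand $\langle\omega_1,<,\omega,\rho,N\rangle$ by injections of the proper initial segments into $\omega$. Suppose that an elementarily equivalent structure has size $\mu^+$ and that its predicate $U$ has size $\mu$. Its proper initial segments have size at most $\mu$, so it has an increasing sequence $\langle a_\alpha\mid\alpha<\mu^+\rangle$.

Since $\mu$ is singular, $U$ has a cofinal subset $U_0$ of size less than $\mu$. For $u\in U_0$, let $\alpha\mathrel{R_u}\beta$ if $\alpha<\beta$ and $\rho(a_\alpha,a_\beta)\leq u$. These relations form a narrow system with one node on each level. Along an $R_u$-chain the values $N(a_\alpha,u)\in U$ are strictly increasing. So the system has no cofinal branch, a contradiction.
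\end{proof}
By Jensen's theorem, $\square_{\aleph_\omega,2}$ cannot be replaced here by $\square_{\aleph_\omega}$.

\section{Open questions}
The proof of Lemma~\ref{lem:nsp} uses the gaps between consecutive singular cardinals. At regular cardinals we obtained only the weak squares that follow from GCH.
\begin{question}
Can the tree property hold at $\aleph_{\omega_1+1}$ while $\square_{\delta,2}$ holds for all uncountable $\delta<\aleph_{\omega_1}$, including the regular ones?
\end{question}
In Theorem~\ref{thm:zfc}, cardinal arithmetic is used only in Lemma~\ref{lem:partial}.
\begin{question}
Does Theorem~\ref{thm:zfc} remain true when $\mu$ is not a strong limit cardinal?
\end{question}

\end{document}
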